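% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes
\define\h{\hslash}
\define\e{\varepsilon}
\define\la{\lambda}
\define\ph{\varphi}
\define\Op{\operatorname{Op}}

\topmatter
\title The Sharp Time Scale for the Classical Limit of Dynamics on Spaces
Quantized by an Action of $\Bbb R^d$
\endtitle
\abstract
Rieffel showed that, on a space quantized by an action of a vector group, the
quantum flow of a bounded smooth Hamiltonian converges in norm to the classical
flow on bounded time intervals. We show that the difference is
$O(\h^2e^{3\la|t|})$ in C${}^*$-norm for as long as this quantity is at most 1,
where $\la$ is the expansion rate of the classical flow, and we compute its
leading term. The bound is attained for every Morse Hamiltonian with distinct
critical values on the 2-torus. For these, the classical limit holds uniformly
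for $|t|\le T_\h$ exactly when $\frac2{3\la}\log(1/\h)-T_\h\to+\infty$.
\endabstract
\endtopmatter

\document

\subhead Introduction\endsubhead

Let $V=\Bbb R^d$ act on a locally compact space $M$, and let $J$ be a
skew-symmetric operator on $V$. From these data Rieffel \cite{Rf1} constructed a
strict deformation quantization, with C${}^*$-norms $\|\ \|_\h$. A bounded smooth
Hamiltonian $H$ then has a classical flow $\beta$ and quantum flows $\beta^\h$.
The main theorem of \cite{Rf2} says that $\|\beta^\h_tf-\beta_tf\|_\h\to0$ as
$\h\to0$, for smooth $f$, uniformly for $t$ in a fixed bounded interval. Here we
ask how fast the interval may grow. Suppose that the derivative of the classical
flow is $O(e^{\la|t|})$, as it always is for some $\la>0$. Under Rieffel's
hypotheses alone we prove that
$$
\|\beta^\h_tf-\beta_tf\|_\h\le C\,\h^2(e^{3\la|t|}-1)\,\|f\|_k
\qquad\text{for }\ |t|\le\frac2{3\la}\log\frac1\h .
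$$
We also identify the leading term of the left side, and show that it is governed
by the curvature of stable curves. It follows that the estimate is attained, and
that convergence fails at the end of the stated interval, for an open dense set
of Hamiltonians on the quantum 2-tori.

For $M=\Bbb R^{2n}$ the question is that of the Ehrenfest time in Egorov's
theorem. Logarithmic times were reached by Bambusi, Graffi and Paul \cite{BGP}
and by Bouzouina and Robert \cite{BR}. The standard operator-norm statement
(see also \cite{Z, DG}) holds for $|t|\le c\la^{-1}\log(1/\h)$ with $c<1/2$.
Prouff \cite{P} has extended it to general Weyl--H\"ormander metrics, which he
rescales by a scalar function of time. When there is a smooth invariant
Lagrangian foliation one can go further by adapting the quantization to it
\cite{DZ}, but for us the quantization is fixed.

The constant $2/3$ is not new. Guedes Bonthonneau \cite{Gu} has shown that the
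classical proof of the long-time Egorov lemma extends from $1/2$ to $2/3$, with
no assumption on the dynamics. Galkowski and Zworski \cite{GZ} obtain an error of
the form $\h^2e^{3\la t}$ in Hilbert--Schmidt norm. The role of curvature is
familiar in the physics literature \cite{SB}. What is new here, as far as I know,
is the C${}^*$-norm estimate with no loss in the exponent and with the endpoint
included, the formula for the error, and the proof that the time cannot be
improved. (My comparison with \cite{Gu} rests on its published summary.)

The difficulty with the C${}^*$-norm is that beyond the constant $1/2$ the size of
the derivatives of $\beta_tf$ no longer controls $\|\beta_tf\|_\h$. We measure
derivatives instead in a norm on tangent vectors built from the orbit, a variant
of the Lyapunov norms of smooth dynamics. With the right weight, this norm gives
a H\"ormander metric which obeys the uncertainty principle exactly up to the time
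above. No hyperbolicity is needed.

Section 1 introduces these norms and states their two main properties. Granting
those, the main theorem has a short proof, given in section 2. The two properties
are proved in sections 3 and 4, and the lower bound in section 5. The appendix
checks the hypotheses of the lower bound on the torus.

\subhead 1. The classical flow and its norms\endsubhead

We follow the notation of \cite{Rf2}. Thus $\alpha$ is the action, $B$ is the
algebra of bounded continuous functions on $M$ on which $\alpha$ is
norm-continuous, and $B^\infty$ is its algebra of smooth vectors. The deformed
C${}^*$-algebra $B_\h$ is the completion of $B^\infty$, with product
$$
f\times_\h g=\iint\alpha_{\h Ju}(f)\,\alpha_v(g)\,e^{2\pi iu\cdot v}\,du\,dv .
$$
It contains the deformation of $C_\infty(M)$ as an ideal. We take $0<\h\le1$ and
$J\ne0$.

Let $W$ be the range of $J$, of dimension $2n$. The product and the Poisson
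bracket involve only the action of $W$. We choose the inner product so that
$J^2=-1$ on $W$; the bracket is $\{f,g\}=\nabla f\cdot J\nabla g$. All spatial
derivatives below are taken along $W$, and $\|f\|_k=\max_{j\le k}\|D^jf\|_\infty$.
Write $m+x$ for the point at which $f(m+x)=(\alpha_xf)(m)$, and put
$f^m(x)=f(m+x)$ for $x\in W$.

Let $\Op$ be Weyl quantization on $W=\Bbb R^{2n}$ with semiclassical parameter
$h=\h/\pi$. Then
$$
\|f\|_\h=\sup_{m\in M}\|\Op(f^m)\| . \tag 1.1
$$
Indeed, $\|f\|_\h$ is by definition the norm of left $\times_\h$-multiplication by
$x\mapsto\alpha_xf$ on a Hilbert module of $B$-valued functions on $V$. Point
evaluations form a faithful family of characters of $B$. So this norm is the
supremum over $m$ of the norms of left multiplication by $x\mapsto f(m+x)$ on
$L^2(V)$. These operators decompose over the cosets of $W$. On $L^2(W)$, Weyl
quantization turns left multiplication by $f^m$ into left multiplication by
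$\Op(f^m)$ on the Hilbert--Schmidt operators. This gives (1.1).

Fix a real $H\in B^\infty$ and put $\Phi=-J\nabla H$. By theorems 1.3 and 1.4 of
\cite{Rf2}, $\Phi$ generates a flow $\beta$ on $M$, and for $f\in B^\infty$ the
function $t\mapsto\beta_tf=f\circ\beta_t$ is smooth with values in $B^\infty$,
with derivative $\{H,\beta_tf\}$. By its construction,
$\beta_t(m+x)=m+\ph_t(x)$, where $\ph$ is the flow of $\Phi^m$ on $W$. Put
$T_t(m)=D\ph_t(0)$. Then $T_{s+t}(m)=T_s(\beta_tm)T_t(m)$. Also $T_t(m)$ is
symplectic, so it has the same norm as its inverse.

We fix a closed $\beta$-invariant set $K\subset M$, and constants $\la>0$ and
$C_0\ge1$, such that
$$
\|T_t(m)\|\le C_0e^{\la|t|}\qquad(m\in K,\ t\in\Bbb R). \tag 1.2
$$
This is no restriction on $H$. One can always take $K=M$ and any positive
$\la\ge\|D^2H\|_\infty$. For a given $K$ one can take any $\la$ greater than
$\lim_{t\to\infty}t^{-1}\log\sup_K\|T_t\|$. Let $B_K^\infty$ consist of the
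elements of $B^\infty$ which vanish off $K$.

In sections 1 to 4 the letter $C$ denotes constants depending only on $n$, $\la$,
$C_0$, finitely many of the norms $\|H\|_k$, and the orders of differentiation and
expansion. They never depend on $\h$, on times, on points, or on the observable.
For $t\ge0$ we write
$$
\e=\e(t)=\h\,e^{3\la t/2}.
$$

For $t\ge0$, $m\in M$ and $v\in W$ define
$$
|v|_{t,m}^2=e^{\la t}\Big(|v|^2+\int_0^te^{-\la r}|T_r(m)v|^2\,dr\Big). \tag 1.3
$$
For $a\in B^\infty_K$ put
$$
[a]_{t,k}=\max_{j\le k}\ \sup\big\{|D^ja(m)(v_1,\dots,v_j)|:\
m\in K,\ |v_i|_{t,m}\le1\big\}.
$$
On $K$ we have $|v|\le|v|_{t,m}\le Ce^{\la t}|v|$. So if $b\in B^\infty$ and
$\partial^l$ is a product of $l$ coordinate derivatives, then
$$
[a]_{0,k}=\|a\|_k,\qquad \|a\|_k\le Ce^{k\la t}[a]_{t,k},\qquad
[b\,\partial^la]_{t,k}\le Ce^{l\la t}\|b\|_k[a]_{t,k+l}. \tag 1.4
$$

The first property that we need is that the flow respects these semi-norms, with
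no growth in time.

\proclaim{1.5 THEOREM} For $a\in B_K^\infty$, $r,s\ge0$ and every $k$, we have
$[\beta_ra]_{r+s,k}\le C[a]_{s,k}$.
\endproclaim

The second is that they control the C${}^*$-norm.

\proclaim{1.6 THEOREM} There are $k$ and $C$ such that, whenever $\e(t)\le1$ and
$a\in B^\infty_K$,
$$
\|a\|_\h\le C[a]_{t,k}.
$$
If moreover $a$ is real, then
$\big|\,\|a\|_\h-\|a\|_\infty\big|\le C\e(t)[a]_{t,k}$.
\endproclaim

The proofs are in sections 3 and 4.

\subhead 2. The classical limit for long times\endsubhead

As in \cite{Rf2}, the quantum flow $\beta^\h$ is the group of inner automorphisms
of $B_\h$ generated by $L^\h a=(\pi/i\h)(H\times_\h a-a\times_\h H)$. Let
$$
\Pi^l(f,g)=\sum J_{j_1k_1}\cdots J_{j_lk_l}\,
(\partial_{j_1}\cdots\partial_{j_l}f)(\partial_{k_1}\cdots\partial_{k_l}g),\qquad
L_ja=\frac{(-1)^j\,\Pi^{2j+1}(H,a)}{(2\pi)^{2j}(2j+1)!}.
$$
In particular $L_0a=\{H,a\}$. We use the usual Moyal expansion in the following
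form. There is a $k_0$, depending only on $n$, such that for every $P\ge1$
$$
L^\h a=\sum_{j<P}\h^{2j}L_ja+\h^{2P}R_Pa,\qquad
\|R_Pa\|_\h\le C\|a\|_{2P+1+k_0}. \tag 2.1
$$
To see this, apply Taylor's formula in $\h$, using
$\frac d{d\h}(f\times_\h g)=\frac i{2\pi}\sum J_{jk}\,\partial_jf\times_\h\partial_kg$.
The terms of even order cancel in the commutator. The remainder is estimated by
$\|f\times_{\theta\h}g\|_\h\le C\|f\|_{k_0}\|g\|_{k_0}$ for $0\le\theta\le1$. In
view of (1.1), this last bound is the Calder\'on--Vaillancourt theorem combined
with the continuity of the Moyal product on functions with bounded derivatives
(\cite{Z, chapter 4}; compare section 2 of \cite{Rf2}).

For $f\in B_K^\infty$ define the usual Egorov coefficients by
$$
a_0(t)=\beta_tf,\qquad
a_j(t)=\sum_{i=1}^j\int_0^t\beta_{t-s}\big(L_ia_{j-i}(s)\big)\,ds .
$$
They lie in $B_K^\infty$, do not depend on $\h$, and satisfy
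$a_j'=\sum_{i=0}^jL_ia_{j-i}$. We state the main theorem for $t\ge0$. Negative
times are covered by replacing $H$ with $-H$.

\proclaim{2.2 THEOREM} Assume (1.2). There are $k$ and $C$ such that, for all
$f\in B^\infty_K$ and all $t\ge0$ with $\e=\h e^{3\la t/2}\le1$,
$$
\|\beta^\h_tf-\beta_tf\|_\h\le C\h^2(e^{3\la t}-1)\|f\|_k . \tag 2.3
$$
If $f$ is real, then
$$
\Big|\,\|\beta^\h_tf-\beta_tf\|_\h-\h^2\|a_1(t)\|_\infty\Big|\le C\e^3\|f\|_k .
\tag 2.4
$$
More generally, for each $N\ge0$ there are $k$ and $C$ such that, in the same
range,
$$
\Big\|\beta^\h_tf-\sum_{j=0}^N\h^{2j}a_j(t)\Big\|_\h
\le C\h^{2N+2}(e^{3(N+1)\la t}-1)\|f\|_k . \tag 2.5
$$
\endproclaim

\demo{Proof} We first show that
$$
[a_j(t)]_{t,k}\le Ce^{3j\la t}\|f\|_{k+3j}. \tag 2.6
$$
For $j=0$ this is Theorem 1.5. For $j\ge1$ we use induction. By Theorem 1.5 and
(1.4),
$$
[\beta_{t-s}L_ia_{j-i}(s)]_{t,k}\le Ce^{(2i+1)\la s}[a_{j-i}(s)]_{s,k+2i+1}
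\le Ce^{3j\la s}\|f\|_{k+3j},
$$
because $2i+1\le3i$. Integration in $s$ gives (2.6).

Now put $F(s)=\sum_{j\le N}\h^{2j}a_j(s)$, and take $P>\max(N,k_0)$. By (2.1),
$$
L^\h F-F'=\sum_{j\le N}\Big(\sum_{N-j<i<P}\h^{2(i+j)}L_ia_j+\h^{2(P+j)}R_Pa_j\Big).
$$
Let $0\le s\le t$, so that $\e(s)\le1$, and let $k$ be large. In the inner sum
$i\ge1$, so Theorem 1.6, (1.4) and (2.6) give
$$
\h^{2(i+j)}\|L_ia_j(s)\|_\h\le C\h^{2(i+j)}e^{(2i+1+3j)\la s}\|f\|_k
\le C\e(s)^{2(i+j)}\|f\|_k .
$$
For the remainders the crude bound in (2.1) is enough. Since $2P+1+k_0\le3P$,
$$
\h^{2(P+j)}\|R_Pa_j(s)\|_\h\le C\h^{2(P+j)}e^{(2P+1+k_0+3j)\la s}\|f\|_k
\le C\e(s)^{2(P+j)}\|f\|_k .
$$
Hence $\|L^\h F(s)-F'(s)\|_\h\le C\e(s)^{2N+2}\|f\|_k$. As in \cite{Rf2}, we
differentiate $s\mapsto\beta^\h_{t-s}F(s)$ and obtain
$$
\beta^\h_tf-F(t)=\int_0^t\beta^\h_{t-s}\big(L^\h F(s)-F'(s)\big)\,ds .
$$
Since $\beta^\h$ is isometric, (2.5) follows. The case $N=0$ is (2.3).

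The case $N=1$ shows that $\beta^\h_tf-\beta_tf$ is within $C\e^4\|f\|_k$ of
$\h^2a_1(t)$. If $f$ is real then so is $a_1(t)$. By Theorem 1.6 and (2.6),
$\h^2\|a_1(t)\|_\h$ is then within $C\e^3\|f\|_k$ of $\h^2\|a_1(t)\|_\infty$. This
proves (2.4). \qed
\enddemo

For $M=V=W$ this is an operator-norm form of Egorov's theorem for the Weyl
calculus. In general, (2.4) reduces the question of sharpness to one about the
classical flow alone. The next theorem gives a geometric answer.

\proclaim{2.7 THEOREM} Assume (1.2) with $K=M$. Suppose that for some $m$ the flow
$\ph$ of $\Phi^m$ has a smooth stable curve $\gamma:\Bbb R\to W$ of rate $\la$,
that is,
$$
\gamma(0)=0,\qquad \ph_s(\gamma(u))=\gamma(e^{-\la s}u)\quad(s,u\in\Bbb R).
$$
Suppose also that $\kappa=\gamma'\cdot J\gamma''$ is not identically zero. Let
$f=(\gamma'(0)\cdot\nabla H)^3$. Then there are $c,t_0,\e_0>0$ such that
$$
\|\beta^\h_tf-\beta_tf\|_\h\ge c\,\h^2e^{3\la t}
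\qquad\text{whenever }\ t\ge t_0\ \text{ and }\ \e(t)\le\e_0 .
$$
\endproclaim

We prove this in section 5. When $n=1$ the condition on $\kappa$ just says that
the stable curve is not straight.

Now let $M$ be the 2-torus, with $\Bbb R^2$ acting by translation, so that the
$B_\h$ are the rotation algebras. The Morse functions with distinct critical
values form an open dense subset of the real smooth functions on $M$, and each
of them has a saddle.

\proclaim{2.8 COROLLARY} Let $H$ be a Morse function with distinct critical values
on the 2-torus. Let $\la$ be the largest eigenvalue of $D\Phi$ at any saddle, and
let $T_\h\ge0$. Then
$$
\lim_{\h\to0}\ \sup_{|t|\le T_\h}\|\beta^\h_tf-\beta_tf\|_\h=0
\quad\text{for every smooth }f
$$
if and only if $\h^2e^{3\la T_\h}\to0$.
\endproclaim

\demo{Proof} Proposition A1 in the appendix shows that the hypotheses of Theorem
2.7 hold with this $\la$. So the condition is sufficient by (2.3). If it fails,
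there is a $\delta\in(0,\e_0]$ such that $\e(T_\h)\ge\delta$ along a sequence
$\h\to0$. Choose $t_\h\le T_\h$ with $\e(t_\h)=\delta$. Then $t_\h\to\infty$, and
by Theorem 2.7 the error at time $t_\h$ is eventually at least $c\delta^2$. \qed
\enddemo

We do not claim a lower bound for every Hamiltonian. For instance, if the flow
expands subexponentially on $K$, then Theorem 2.2 gives convergence up to any
multiple of $\log(1/\h)$, and we have not determined the true time scale in that
case.

\subhead 3. The proof of Theorem 1.5\endsubhead

In this section and the next we fix $m$ and work on $W$, with constants
independent of $m$. We write $\Phi$ for $\Phi^m$, and $T_t(x)$ and $|v|_{t,x}$ for
$T_t(m+x)$ and $|v|_{t,m+x}$. Thus $T_t(x)=D\ph_t(x)$. The set
$K'=\{x\in W:m+x\in K\}$ is closed and $\ph$-invariant. We may assume that it is
not empty.

\proclaim{3.1 LEMMA} Let $x\in K'$, $0\le s\le t$ and $r\ge0$. Then
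\roster
\item"(a)" $|v|_{s,x}\le e^{-\la(t-s)/2}|v|_{t,x}$;
\item"(b)" $|T_t(x)v|\le C|v|_{t,x}$;
\item"(c)" $|v|_{t,x}\le Ce^{\la(t-s)}|v|_{s,x}$;
\item"(d)" $|T_r(x)v|_{s,\ph_rx}\le C|v|_{r+s,x}$.
\endroster
\endproclaim

\demo{Proof} Part (a) is clear from (1.3), and so is (b) for $t\le1$. For $t\ge1$,
(1.2) gives $|T_tv|^2\le C\int_{t-1}^t|T_uv|^2du$, which proves (b). For (c), write
$$
|v|_{t,x}^2=e^{\la(t-s)}|v|_{s,x}^2+\int_s^te^{\la(t-u)}|T_uv|^2\,du ,
$$
and use $|T_uv|\le C_0e^{\la(u-s)}|T_sv|$ and (b). The square of the left side of
(d) is
$$
e^{\la s}|T_rv|^2+\int_r^{r+s}e^{\la(r+s-u)}|T_uv|^2\,du .
$$
The integral is at most $|v|^2_{r+s,x}$, and the first term is at most
$C|v|^2_{r+s,x}$ by (b) and (a). \qed
\enddemo

The weight in (1.3) was chosen for the case $k=2$ of the next lemma.

\proclaim{3.2 LEMMA} For $x\in K'$, $t\ge0$ and $k\ge1$,
$$
|D^k\ph_t(x)(v_1,\dots,v_k)|\le C\prod_i|v_i|_{t,x}.
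$$
\endproclaim

\demo{Proof} The case $k=1$ is Lemma 3.1(b). For $k\ge2$, differentiate
$\partial_t\ph_t=\Phi\circ\ph_t$ and use variation of constants. This gives
$$
D^k\ph_t(x)(v_1,\dots,v_k)=\int_0^tT_{t-r}(\ph_rx)\,S_k(r)\,dr .
$$
Here $S_k(r)$ is a sum over the partitions of $v_1,\dots,v_k$ into $l\ge2$ blocks.
Each term is $D^l\Phi(\ph_rx)$ applied to the derivatives of $\ph_r$ along the
blocks.

For $k=2$ the integral is at most
$C\int_0^te^{\la(t-r)}|T_rv_1|\,|T_rv_2|\,dr$, and the Cauchy--Schwarz inequality
gives the result. For $k\ge3$, induction and Lemma 3.1(a) give
$$
|S_k(r)|\le C\prod|v_i|_{r,x}\le Ce^{-k\la(t-r)/2}\prod|v_i|_{t,x}.
$$
The result follows because $\int_0^te^{\la(1-k/2)(t-r)}dr$ is bounded. \qed
\enddemo

\demo{3.3 Conclusion of the proof of Theorem 1.5} By the chain rule for
$a^m\circ\ph_r$, it is enough to show that for $x\in K'$ and $k\ge1$
$$
|D^k\ph_r(x)(v_1,\dots,v_k)|_{s,\ph_rx}\le C\prod|v_i|_{r+s,x}.
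$$
For $k=1$ this is Lemma 3.1(d). For $k\ge2$, use
$|w|_{s,\ph_rx}\le Ce^{\la s}|w|$, then Lemma 3.2, then Lemma 3.1(a). The left side
is at most $Ce^{\la s-k\la s/2}\prod|v_i|_{r+s,x}$, and the exponent is not
positive. \qed
\enddemo

\subhead 4. The proof of Theorem 1.6\endsubhead

We will apply two theorems of H\"ormander, the $L^2$ bound and the sharp G\aa rding
inequality. Let $y\mapsto g_y$ be a continuous family of positive definite
quadratic forms on $W$. Put
$$
g^\sigma_y(v)=h^{-2}\sup\{(v\cdot Jw)^2:g_y(w)\le1\}.
$$
Let $[a]_{g,k}$ be the supremum of $|D^ja(y)(v_1,\dots,v_j)|$ over $j\le k$,
$y\in W$ and $g_y(v_i)\le1$.

\proclaim{4.1 THEOREM {\rm(\cite{H, 18.6.3 and 18.6.7}; see also
\cite{L, section 2.5})}} Suppose that for some $A\ge1$ and $0<\delta\le1$
\roster
\item"(i)" $A^{-1}g_y\le g_z\le Ag_y$ whenever $g_y(z-y)\le A^{-1}$;
\item"(ii)" $g_y\le Ag_z\,(1+g^\sigma_y(z-y))$ for all $y,z$;
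\item"(iii)" $g_y\le\delta^2g^\sigma_y$ for all $y$.
\endroster
Then there are $k$ and $C$, depending only on $n$ and $A$, such that for every
$a$ with all $[a]_{g,l}$ finite we have $\|\Op(a)\|\le C[a]_{g,k}$. If $a\ge0$, then
$\Op(a)\ge-C\delta[a]_{g,k}$.
\endproclaim

A dilation by $\sqrt h$ reduces this to the usual normalization $h=1$, and the
second assertion is the sharp G\aa rding inequality for $a/\delta$.

We must build such a metric which dominates the norms $|\ |_{t,x}$ on $K'$. First
we compare these norms at nearby points.

\proclaim{4.2 LEMMA} There are constants $0<c\le1$ and $C_1\ge1$ with the following
property. If $x\in K'$, $y\in W$, $s\ge0$ and $|y-x|_{s,x}\le c$, then
$|v|_{s,x}\le C|v|_{s,y}$ for all $v$, and
$$
\|T_{r'-r}(\ph_ry)\|\le C_1e^{\la(r'-r)}\qquad(0\le r\le r'\le s). \tag 4.3
$$
\endproclaim

\demo{Proof} Put $z(r)=\ph_ry-\ph_rx$ and
$Z(r)^2=\int_0^re^{\la(s-u)}|z(u)|^2du$. Since $z'=D\Phi(\ph_rx)z+O(|z|^2)$,
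variation of constants and (1.2) give
$$
|z(r)|\le|T_r(x)(y-x)|+Ce^{-\la(s-r)}Z(r)^2 .
$$
Take the norm of both sides in $L^2([0,\rho],e^{\la(s-r)}dr)$, where $\rho\le s$.
We get $Z(\rho)\le c+C_2Z(\rho)^2$, with $C_2$ independent of $c$. Choose $c\le1$
with $4C_2c<1$. Then $Z$ cannot take the value $2c$. Since $Z(0)=0$, we have
$Z(s)\le2c$. By the Cauchy--Schwarz inequality, $\int_0^s|z|\,du\le C$.

Next,
$$
T_{r'-r}(\ph_ry)-T_{r'-r}(\ph_rx)=\int_r^{r'}T_{r'-u}(\ph_ux)
\big(D\Phi(\ph_uy)-D\Phi(\ph_ux)\big)T_{u-r}(\ph_ry)\,du ,
$$
and the middle factor is $O(|z(u)|)$. Gronwall's inequality, applied to
$e^{-\la(r'-r)}\|T_{r'-r}(\ph_ry)\|$, gives (4.3). The same identity with $r=0$
gives
$$
|T_{r'}(x)v-T_{r'}(y)v|\le C\int_0^{r'}e^{\la(r'-u)}|z(u)|\,|T_u(y)v|\,du
\le Ce^{-\la(s-r')}Z(s)\,|v|_{s,y}.
$$
Taking norms in $L^2([0,s],e^{\la(s-r')}dr')$, we obtain
$|v|_{s,x}\le C|v|_{s,y}$. \qed
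\enddemo

Now fix $t\ge0$. For every $y\in W$ define a norm on $W$ by
$$
G_y(v)=\sup_{x\in K'}\frac{|v|_{t,x}}{1+|y-x|_{t,x}} .
$$
It is finite because $|v|_{t,x}\le Ce^{\la t}|v|$, and $G_y(v)\ge|v|_{t,y}$ for
$y\in K'$. By the triangle inequality, the ratio
$(1+|z-x|_{t,x})/(1+|y-x|_{t,x})$ lies between $1-G_y(z-y)$ and $1+G_y(z-y)$. Hence
$$
(1-G_y(z-y))\,G_z\le G_y\le(1+G_y(z-y))\,G_z . \tag 4.4
$$
This will give (i) and (ii). The next lemma will give (iii), and is the source of
the exponent $3/2$.

\proclaim{4.5 LEMMA} Suppose that $|\xi\cdot v|\le G_y(v)$ and
$|\eta\cdot v|\le G_y(v)$ for all $v$. Then $|\xi\cdot J\eta|\le Ce^{3\la t/2}$.
\endproclaim

\demo{Proof} Let $\tau$ be the largest $s\in[0,t]$ for which (4.3) holds at $y$.
Let $\nu$ be Lebesgue measure on $[0,\tau]$ plus a unit mass at $0$, and put
$$
Q(v)^2=e^{\la t}\int e^{-\la r}|T_r(y)v|^2\,d\nu(r).
$$
We claim that $G_y\le CQ$. Given $x\in K'$, let $R=1+|y-x|_{t,x}$, and define
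$s\le t$ by $R=ce^{\la(t-s)/2}$. If $s<0$, then
$|v|_{t,x}/R\le Ce^{\la t/2}|v|\le CQ(v)$. If $s\ge0$, then $|y-x|_{s,x}\le c$ by
Lemma 3.1(a). So Lemma 4.2 applies, and $s\le\tau$. With Lemma 3.1(c) we get
$$
\frac{|v|_{t,x}}R\le Ce^{\la(t-s)/2}|v|_{s,x}\le Ce^{\la(t-s)/2}|v|_{s,y}\le CQ(v).
$$
This proves the claim.

By the claim and the Riesz representation theorem,
$$
\xi=e^{\la t/2}\int e^{-\la r/2}\,T_r(y)^*\tilde\xi(r)\,d\nu(r)
$$
for some $\tilde\xi$ of norm at most $C$ in $L^2(\nu;W)$. The same holds for
$\eta$. Since the $T_r=T_r(y)$ are symplectic,
$T_rJT_{r'}^*=T_rT_{r'}^{-1}J$. By (4.3) this has norm at most $C_1e^{\la|r-r'|}$
for $r,r'\in[0,\tau]$. So the Cauchy--Schwarz inequality gives
$$
\align
|\xi\cdot J\eta|^2&\le Ce^{2\la t}\iint e^{-\la(r+r')+2\la|r-r'|}\,d\nu(r)\,d\nu(r')\\
&\le Ce^{2\la t}\int e^{-3\la r}d\nu(r)\int e^{\la r'}d\nu(r')\le Ce^{3\la t}.
\endalign
$$
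In the second line we used symmetry to restrict to $r\le r'$. \qed
\enddemo

\demo{4.6 Conclusion of the proof of Theorem 1.6} The John ellipsoid of the unit
ball of $G_y$ gives a quadratic form $g_y$, continuous in $y$, with
$G_y^2\le g_y\le2nG_y^2$. By (4.4), $g$ satisfies (i), and
$g_y\le Cg_z(1+g_y(z-y))$. By Lemma 4.5, $g_y\le C\e^2g^\sigma_y$. Divide $g$ by a
fixed constant, so that (iii) holds with $\delta=\e\le1$. Then $g\le g^\sigma$, and
(ii) follows. The constant $A$ does not depend on $t$, $\h$ or $m$.

Let $a\in B^\infty_K$. All derivatives of $a^m$ vanish off $K'$, while
$|v|_{t,y}^2\le Cg_y(v)$ on $K'$. So $[a^m]_{g,k}\le C[a]_{t,k}$. Theorem 4.1 and
(1.1) now give $\|a\|_\h\le C[a]_{t,k}$. If $a$ is real, apply the second part of
Theorem 4.1 to $\|a\|_\infty\pm a^m$. This gives
$\|a\|_\h\le\|a\|_\infty+C\e[a]_{t,k}$.

For the opposite inequality we test on a Gaussian. By Williamson's normal form
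there is a linear symplectic map $S$ with $g_0(Sv)=\sum\mu_j(q_j^2+p_j^2)$, where
$v=(q,p)$. Condition (iii) says that $\mu_j\le\e/h$. By the metaplectic covariance
of $\Op$, there is a unit vector $\psi$ such that
$$
\langle\Op(a^m)\psi,\psi\rangle=(\pi h)^{-n}\int a^m(Sv)\,e^{-|v|^2/h}\,dv .
$$
For all $w$ we have
$$
|a^m(w)-a^m(0)-Da^m(0)w|\le C[a^m]_{g,2}\,g_0(w).
$$
This follows from Taylor's formula and (i) if $g_0(w)\le A^{-1}$, and by bounding
the three terms separately otherwise. The linear term integrates to zero, and
$g_0(Sv)$ has mean at most $n\e$. Hence $|a(m)|\le\|\Op(a^m)\|+C\e[a]_{t,2}$. Now
take the supremum over $m$. \qed
\enddemo

\subhead 5. The proof of Theorem 2.7\endsubhead

We work on $W$ with the given $m$, and drop it from the notation. We will show
that for each $u$, as $t\to+\infty$,
$$
a_1(t)(\gamma(u))=\frac{\la^3}{4\pi^2}\,\kappa(u)\,e^{3\la t}+O(e^{2\la t}). \tag 5.1
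$$
The theorem follows from this and (2.4), on choosing $u$ with $\kappa(u)\ne0$, then
$t_0$ large and $\e_0$ small. The error terms below are uniform for $u$ in a
bounded interval.

Differentiating the defining relation for $\gamma$ at $s=0$ gives
$\nabla H(\gamma)=-\la uJ\gamma'$. Two differentiations in $u$ give
$$
D^2H\,\gamma'=-\la J(\gamma'+u\gamma''),\qquad
D^3H(\gamma',\gamma',\cdot)+D^2H\,\gamma''=-\la J(2\gamma''+u\gamma''').
$$
Pair the first identity with $\gamma''$ and the second with $\gamma'$, and
subtract. Since $\kappa'=\gamma'\cdot J\gamma'''$, we obtain
$$
\Theta(u):=D^3H(\gamma(u))(\gamma',\gamma',\gamma')=-\la(3\kappa+u\kappa'). \tag 5.2
$$

Let $b=\gamma'(0)\cdot\nabla H$, so that $f=b^3$. The identities above show that
$b(0)=0$ and $J\nabla b(0)=\la\gamma'(0)$. Put $b_s=b\circ\ph_s$ for $s\ge0$,
$y=\gamma(u)$, and $z=\ph_sy=\gamma(e^{-\la s}u)$. Then $b_s(y)=O(e^{-\la s})$. Also
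$D^kb_s=O(e^{k\la s})$, by Theorem 1.5 and (1.4). Therefore
$$
D^3(f\circ\ph_s)(y)=6\,(\nabla b_s(y))^{\otimes3}+O(e^{2\la s}).
$$
Now $J\nabla b(z)=\la\gamma'(e^{-\la s}u)+O(e^{-\la s})$, and
$T_s(y)\gamma'(u)=e^{-\la s}\gamma'(e^{-\la s}u)$. Since $T_s(y)$ is symplectic, with
inverse of norm $O(e^{\la s})$,
$$
J\nabla b_s(y)=JT_s(y)^*\nabla b(z)=T_s(y)^{-1}J\nabla b(z)
=\la e^{\la s}\gamma'(u)+O(1).
$$
As $L_1=-\Pi^3(H,\cdot)/24\pi^2$, it follows that
$$
(L_1\beta_sf)(\gamma(u))=-\frac{\la^3}{4\pi^2}\,e^{3\la s}\,\Theta(u)+O(e^{2\la s}).
$$
Insert this in the definition of $a_1$, and put $r=t-s$:
$$
a_1(t)(\gamma(u))=-\frac{\la^3}{4\pi^2}\,e^{3\la t}
\int_0^te^{-3\la r}\,\Theta(e^{-\la r}u)\,dr+O(e^{2\la t}).
$$
By (5.2) the integrand is the $r$-derivative of $e^{-3\la r}\kappa(e^{-\la r}u)$. So
the integral is $-\kappa(u)+O(e^{-3\la t})$, and (5.1) follows. \qed

\head Appendix\\ Morse Hamiltonians on the torus\endhead

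Corollary 2.8 needs (1.2) with $\la$ exactly equal to the largest saddle exponent.
So we must make sure that repeated passages near a saddle cost no extra factor.

\proclaim{A1. Proposition} Let $H$ and $\la$ be as in Corollary 2.8. Then (1.2)
holds with $K=M$. At a saddle with exponent $\la$ there is a stable curve $\gamma$
as in Theorem 2.7, and $\kappa$ is not identically zero.
\endproclaim

\demo{Proof} By continuity, and since $T_t$ is symplectic, it is enough to bound
$T_t$ for $t\ge0$ along non-stationary orbits $x(s)$, with a constant independent
of the orbit. Put $\rho(s)=|\Phi(x(s))|$, and use the orthonormal frame
$e_1=\Phi/\rho$, $e_2=\nabla H/\rho$. Since the flow preserves $\Phi$ and $dH$,
$$
T_se_1(0)=\frac{\rho(s)}{\rho(0)}\,e_1(s),\qquad
T_se_2(0)=\frac{\rho(0)}{\rho(s)}\,e_2(s)+\theta(s)e_1(s).
$$
The variational equation gives
$(\theta/\rho)'=(e_1\cdot D\Phi\,e_2+e_2\cdot D\Phi\,e_1)\rho(0)/\rho^2$, with
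$\theta(0)=0$. So it suffices to prove that
$$
\rho(s)\le Ce^{\la|s-s'|}\rho(s'),\qquad
\rho(0)\rho(t)\int_0^t\rho^{-2}\,ds\le Ce^{\la t}. \tag A2
$$

Choose Morse neighborhoods of the critical points, so small that $H$ takes
disjoint sets of values on them. Then each orbit meets at most one of them, and
outside them $\rho\asymp1$. At an extremum we take the neighborhood to be
invariant. There $\rho^2$ is comparable to the distance of $H$ from the critical
value, which is constant on orbits. So if an orbit meets no saddle neighborhood,
then $\rho$ is constant along it up to a bounded factor, and (A2) is clear.

Suppose that the orbit meets the neighborhood $U=\{|p|,|q|\le\delta\}$ of a saddle
with exponent $\mu\le\la$. Here $H=pq+\text{const}$, and
$\Phi=\omega\,(q\partial_q-p\partial_p)$, with $\omega$ smooth and positive and
$\omega(0)=\mu$. Call a maximal time interval $I$ spent in $U$ a passage. During a
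passage $|q|$ grows and $|p|$ decays at a rate bounded below. So
$\int_I(|p|+|q|)\,ds\le C$, and hence $\int_I|\omega-\mu|\,ds\le C$. It follows that
on $I$
$$
\rho(s)\asymp\rho_I(s)=A_Ie^{\mu s}+B_Ie^{-\mu s}
$$
for some $A_I,B_I\ge0$, with uniform constants. This gives the first inequality
of (A2), with $\mu$ in place of $\la$, when $s$ and $s'$ lie in the same passage.
The general case follows, because $\rho$ is bounded, and $\rho\asymp1$ outside the
passages and at their endpoints.

In the second inequality, the times outside passages contribute at most $Ct$. A
passage $I\subset[0,t]$ contributes at most
$$
C\int_Ie^{2\mu\operatorname{dist}(s,\partial I)}\,ds\le C(e^{\mu|I|}-1),
$$
and the sum of these is at most $C(e^{\mu t}-1)$. At most two other passages meet
$[0,t]$. For such an $I$, let $s_0$ minimize $\rho_I$ on $I\cap[0,t]$. On that
interval $\rho_I(s)\ge\frac12\rho_I(s_0)e^{\mu|s-s_0|}$. So its contribution is at
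most
$$
C\rho(0)\rho(t)/\rho(s_0)^2\le Ce^{\mu s_0}e^{\mu(t-s_0)}=Ce^{\mu t}.
$$
This proves (A2), and so (1.2).

Now take a saddle with $\mu=\la$. On the curve $q=0$ the smooth coordinate
$$
u=p\,\exp\int_0^p\Big(\frac\la{\omega|_{q=0}(r)}-1\Big)\frac{dr}r
$$
satisfies $\dot u=-\la u$. This defines $\gamma$ near $0$, and the flow extends it
to an immersion of $\Bbb R$ in $W$ with the required property. If $\kappa$ vanished
identically, the direction of $\gamma'$ would be constant. But the image of
$\{u>0\}$ in the torus is a non-periodic orbit in a compact level set whose only
critical point is our saddle. So as $u\to+\infty$ it returns to the saddle along
the curve $p=0$. That curve is transverse to $q=0$, so the direction of $\gamma'$
is not constant. \qed
\enddemo

\Refs
\widestnumber\key{BGP}

\ref\key BGP\by D. Bambusi, S. Graffi and T. Paul
\paper Long time semiclassical approximation of quantum flows: a proof of the
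Ehrenfest time\jour Asymptot. Anal.\vol 21\yr 1999\pages 149--160\endref

\ref\key BR\by A. Bouzouina and D. Robert
\paper Uniform semiclassical estimates for the propagation of quantum observables
\jour Duke Math. J.\vol 111\yr 2002\pages 223--252\endref

\ref\key DG\by S. Dyatlov and C. Guillarmou
\paper Microlocal limits of plane waves and Eisenstein functions
\jour Ann. Sci. \'Ec. Norm. Sup\'er.\vol 47\yr 2014\pages 371--448\endref

\ref\key DZ\by S. Dyatlov and J. Zahl
\paper Spectral gaps, additive energy, and a fractal uncertainty principle
\jour Geom. Funct. Anal.\vol 26\yr 2016\pages 1011--1094\endref

\ref\key GZ\by J. Galkowski and M. Zworski
\paper Classical--quantum correspondence in Lindblad evolution
\paperinfo with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345\endref

\ref\key Gu\by Y. Guedes Bonthonneau\paper Le lemme d'Egorov et $2/3$
\jour Journ\'ees \'Equations aux d\'eriv\'ees partielles\yr 2024
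\finalinfo Expos\'e II, doi:10.5802/jedp.683\endref

\ref\key H\by L. H\"ormander
\book The Analysis of Linear Partial Differential Operators III
\publ Springer\yr 1985\endref

\ref\key L\by N. Lerner
\book Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators
\publ Birkh\"auser\yr 2010\endref

\ref\key P\by A. Prouff\paper Egorov's theorem in the Weyl--H\"ormander calculus
\paperinfo arXiv:2412.04320\endref

\ref\key Rf1\by M. A. Rieffel
\paper Deformation quantization for actions of $\Bbb R^d$
\jour Mem. Amer. Math. Soc.\vol 106\issue 506\yr 1993\endref

\ref\key Rf2\by M. A. Rieffel
\paper The classical limit of dynamics for spaces quantized by an action of
$\Bbb R^d$\paperinfo arXiv:funct-an/9508001\endref

\ref\key SB\by P. G. Silvestrov and C. W. J. Beenakker
\paper Ehrenfest times for classically chaotic systems
\paperinfo arXiv:nlin/0111042\endref

\ref\key Z\by M. Zworski\book Semiclassical Analysis
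\publ Amer. Math. Soc.\yr 2012\endref

\endRefs
\enddocument
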